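\documentclass[pra,preprint,amsmath,amssymb]{revtex4-1}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\begin{document}

\title{Attainable limits of double Bragg diffraction: atom optics of any order for condensates and thermal clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highest efficiency and contrast that double Bragg diffraction can reach. On the full momentum ladder and without a rotating-wave approximation, we construct beamsplitters and mirrors of any order $n$ with arbitrarily small error in both populations and relative phase. One pulse of bounded Rabi frequency serves all momenta $|p|\le p_0<\hbar k$ and arbitrarily wide prescribed ranges of intensity and polarization error. Apart from arbitrarily thin slices at the Brillouin zone edges, the acceptance extends to any $p_0<2n\hbar k$, and this limit is sharp. Finally, we derive the optimal Mach-Zehnder contrast for a cloud of any temperature in closed form. The pulse duration is polynomial in the inverse error, but has not been optimized for laboratory use.
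\end{abstract}
\maketitle

Symmetric beamsplitters and mirrors are central to atom interferometry in microgravity and in horizontal geometries. Double Bragg diffraction provides both with a single retro-reflected beam \cite{giese,kueber,ahlers}. K\"uber, Schmaltz, and Birkl reported beamsplitter efficiencies of $99\,\%$, $77\,\%$, and $74\,\%$ for the orders $n=1,2,3$ \cite{kueber}. A recent first-order experiment reaches $0.998(4)$ after removing undiffracted atoms \cite{kanthak}. Even without spontaneous scattering, conventional pulses are limited by off-resonant orders, intensity and polarization errors, and the momentum width $\sigma_p$ of the cloud \cite{szigeti}. Numerical pulse design reduces these losses. Detuning control predicts a first-order efficiency of $99.92\,\%$ for $\sigma_p=0.05\,\hbar k$ and polarization errors up to $10\,\%$ \cite{li24}, as well as a $99.8\,\%$ mirror and a contrast above $95\,\%$ up to $\sigma_p=0.132\,\hbar k$ \cite{li25}. Robust standing-wave pulses have been designed up to $\pm40\hbar k$ \cite{baker}. These studies leave open which part of the remaining error is unavoidable. In this article we prove that none of it is for clouds within $|p|<2n\hbar k$, and we calculate the unavoidable loss of contrast for all wider clouds.

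Two orthogonally polarized beams of wave number $k$ and relative phase $\phi(t)$ are retro-reflected through a quarter-wave plate. We measure momenta in units of $2\hbar k$ and frequencies in units of $4\omega_R$, where $\omega_R=\hbar k^2/2M$ for atoms of mass $M$. The light conserves the quasimomentum $q$ and couples the levels $\ket j$ of momentum $p=q+j$, $j\in\mathbb Z$, through \cite{li24}
\begin{equation}
\begin{split}
H(t)&=H_0+u(t)\sum_j\big(\ket{j+1}\bra j+\mathrm{h.c.}\big),\qquad H_0\ket j=(q+j)^2\ket j,\\
u(t)&=\lambda\,\Omega(t)\,[\cos\phi(t)+\epsilon].
\end{split}
\label{H}
\end{equation}
Here $\lambda$ is the intensity relative to its nominal value and $\epsilon$ is the polarization error. A \emph{pulse} is a piecewise continuous pair $(\Omega,\phi)$ of finite duration with $0\le\Omega\le\Omega_{\max}$. It has to work for all
\begin{equation}
\theta=(q,\lambda,\epsilon)\in K=[-q_0,q_0]\times[\lambda_-,\lambda_+]\times[\epsilon_-,\epsilon_+].
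\end{equation}
We assume only $0<q_0<1/2$, $\lambda_->0$, and $\Omega_{\max}>0$. With $P\ket j=\ket{-j}$ and $\bar\theta=(-q,\lambda,\epsilon)$, every propagator obeys
\begin{equation}
U(\bar\theta)=P\,U(\theta)\,P.
\label{sym}
\end{equation}
We call families of operators with this property \emph{symmetric}. Up to a common phase, it turns out to be the only restriction.

\textbf{Theorem 1.} \emph{Let $V(\theta)$ be a symmetric Lipschitz family of unitaries on $\mathcal H_N=\mathrm{span}\{\ket j:|j|\le N\}$, $N\ge1$. There are constants $C,\kappa$ such that for every $0<\eta<1$ some pulse of duration at most $C\eta^{-\kappa}$ satisfies}
\begin{equation}
\big\|U(\theta)\psi-e^{i\chi(\theta)}V(\theta)\psi\big\|\le\eta
\label{goal}
\end{equation}
\emph{for all $\theta\in K$ and all unit vectors $\psi\in\mathcal H_N$, with a real phase $\chi$ independent of $\psi$.}

Several tools of the proof are established. Chirped Bragg pulses appear in \cite{chirp}, and robust permutations of a finite ladder in \cite{leghtas}. Population inversion with one real control was proved in \cite{robin,liang} by combining averaging with adiabatic following, and we follow that strategy in Lemma 1. Refocusing by identical adiabatic pulses \cite{conolly} or by cyclic permutations \cite{iiyama} is known. So is the synthesis of parameter-dependent rotations from commutators and Fourier series \cite{khaneja}. The $n$-level theorem of \cite{liang}, however, concerns populations in finite systems whose addressed transition frequency is separated from all others. In Eq.~(\ref{H}) all transitions become pairwise degenerate at $q=0$, in the center of the cloud. There, parity also decouples the even and odd states $\ket{j_\pm}=(\ket j\pm\ket{-j})/\sqrt2$. Our main step, Lemma 3, coherently joins a mirror that works only near $q=0$ to one that works only away from it.

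We first fix some conventions. The \emph{size} of a function on $K$ is its supremum norm plus its Lipschitz constant. An operation on a finite set of levels is \emph{available} if it can be realized as in Eq.~(\ref{goal}) for every $\eta$, in a time polynomial in $1/\eta$ and in the sizes of the functions that specify it. It is available \emph{up to level phases} if each level may acquire its own $\theta$-dependent phase. Constants may depend on $K$, $\Omega_{\max}$, and the levels involved. Errors add when pulses are concatenated.

Three standard facts will be used. First, a pulse of duration $T$ obeys
\begin{equation}
\big\|[U(\theta)-U(\theta')]\ket j\big\|\le C(1+T)^2|\theta-\theta'|.
\label{lip}
\end{equation}
This follows from Duhamel's formula, since $\partial_qH=2p$, and $\|pU(t)\ket j\|$ grows at most linearly because $[p,H]$ is bounded.

Second, call a Hermitian family $G$ an available \emph{generator} if $e^{-isG}$ is available for all real $s$, with $|s|$ counted as a size. The Trotter and group-commutator formulas give sums and commutators $i[G,G']$ of available generators. The number of factors is polynomial in $1/\eta$, the norms, and the number of terms.

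Third, a unitary family $Y(\theta)$ of size $L$ is a product of $O(L)$ exponentials with generators of size $O(L)$. Choose $\theta_0=\bar\theta_0\in K$, set $\theta_l=\theta_0+(\theta-\theta_0)\,l/l_0$, and write
\begin{equation}
Y(\theta)=Y(\theta_0)\,[Y(\theta_0)^\dagger Y(\theta_1)]\cdots[Y(\theta_{l_0-1})^\dagger Y(\theta_{l_0})].
\label{fact}
\end{equation}
For a suitable $l_0=O(L)$ each bracket is within $1/2$ of the identity, and we take its principal logarithm. All generators can be chosen symmetric if $Y$ is symmetric, and traceless if $Y\in SU(2)$.

We now construct the elementary pulses. The levels $0,\pm1$ form the \emph{core}. The levels $j\ge2$ and $j\le-2$ form the right and left \emph{wings}, and $\{\pm j\}$ is \emph{doublet} $j$. \emph{Link} $m\ge0$ consists of the two transitions $\pm m\leftrightarrow\pm(m+1)$ with Bragg frequencies
\begin{equation}
\nu_m^\pm=2m+1\pm2q\in[2m+2\gamma,\,2m+2-2\gamma],\qquad\gamma=\tfrac12-q_0.
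\label{bands}
\end{equation}

\textbf{Lemma 1.} \emph{For $0<r\le q_0$ the following pulses exist with error $\eta$ and duration polynomial in $1/\eta$ and $1/r$.}

\emph{(a) For $m\ge2$ and all $\theta$, $S_m$ exchanges $\pm m\leftrightarrow\pm(m+1)$ up to level phases. It preserves the span of $\ket0$ and the span of $\ket{\pm1}$.}

\emph{(b) For $|q|\ge r$, $S_1$ exchanges $\pm1\leftrightarrow\pm2$, and $S_\pm$ exchanges $0\leftrightarrow\pm\,\mathrm{sgn}\,q$. The other core levels stay in place, all up to level phases.}

\emph{(c) At $q=0$, $R_m$ with $m\ge1$ acts on $(\ket m,\ket{m+1})$ and on $(\ket{-m},\ket{-m-1})$ by the same $SU(2)$ matrix with zero diagonal. $R_0$ acts by such a matrix on $(\ket0,\ket{1_+})$. Each is the identity on the orthogonal complement.}

\emph{In all cases and for all $\theta\in K$, wing levels outside the addressed link acquire only phases.}

To prove this, take a small constant $\Omega=a$ for a time $T\ge1$. Sweep $\omega=\dot\phi$ at a constant rate $\beta>0$ within $[2m+\gamma,2m+2-\gamma]$. In the interaction picture the Hamiltonian is $H_{\rm res}+H_{\rm off}$, with
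\begin{equation}
H_{\rm res}=\frac{\lambda a}2\sum_\pm e^{i(\nu_m^\pm t-\phi)}\ket{\pm(m+1)}\bra{\pm m}+\mathrm{h.c.}
\end{equation}
By Eq.~(\ref{bands}), every term of $H_{\rm off}$ oscillates with an instantaneous frequency of modulus at least $\gamma$. The norm of a banded matrix is bounded by a constant times the supremum of its entries, so the following estimates hold in operator norm on the whole ladder. A change of frame $e^{iG(t)}$ turns a Hamiltonian $\tilde H$ into
\begin{equation}
\tilde H-\dot G+i[G,\tilde H-\dot G/2]+O\big(\|G\|^2(\|\tilde H\|+\|\dot G\|)\big).
\end{equation}
Dropping a term changes the propagator by at most the time integral of its norm.

Define $G_1=O(a)$ by dividing each term of $H_{\rm off}$ by $i$ times its instantaneous frequency. Then $\dot G_1=H_{\rm off}+O(a\beta)$, and the new Hamiltonian is
\begin{equation}
H_{\rm res}+H_2+O(a\beta+a^3),\qquad H_2=i[G_1,H_{\rm res}+H_{\rm off}/2]=O(a^2).
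\label{first}
\end{equation}
$H_2$ consists of a diagonal part $D(t)$, entries $(j+1,j-1)$, and their conjugates. Each entry $(j+1,j-1)$ is a sum of a bounded number of terms
\begin{equation}
a^2c(\omega)\,e^{i[4(q+j)t+s\phi]},\qquad s\in\{0,\pm1,\pm2\},
\label{terms}
\end{equation}
where $c$ and $dc/d\omega$ are bounded uniformly in $j$.

For $S_m$ we sweep the whole interval. For $S_-$ and $S_+$ we take $m=0$ and sweep $[\gamma,1]$ and $[1,2-\gamma]$, respectively. We set $T=A/a^2$ with $A\ge1$, and note that $1/2\le\beta T\le2$.

Let $\mu=4(q+j)+s\omega$, and let $h$ be a smooth function equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Multiply each term (\ref{terms}) by $h(\mu/\sqrt a)/(i\mu)$ and add the Hermitian conjugate. This defines $G_2=O(a^{3/2})$. The frame $e^{iG_2}$ cancels $h$ times each term, at the price of new terms $O(a\beta+a^{5/2})$.

The uncancelled parts require $|\mu|\le2\sqrt a$. For $s\ne0$ this occurs for a bounded number of $j$, each during a time $O(T\sqrt a)$. For $s=0$ it requires $j=0$ and $|q|\le\sqrt a/2$. Up to an error $O(A\sqrt a)$, which includes both changes of frame, the propagator is therefore that of
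\begin{equation}
H_{\rm res}+D(t)+\big(b(t)\ket1\bra{-1}+\mathrm{h.c.}\big),\qquad b=0\ \text{ for }|q|\ge\sqrt a.
\label{eff}
\end{equation}
This gives the invariant subspaces in (a) and the last statement of the lemma for all pulses $S$. In case (b) we take $\sqrt a\le r$. For $S_\pm$ and $|q|\ge r$, one transition of link $0$ stays detuned by at least $2r$. We repeat the argument with this transition included in $H_{\rm off}$, which multiplies the constants by a power of $1/r$.

The addressed transitions now form separate two-level systems. Apart from $D$, each has the rotating-frame Hamiltonian $(\Delta\sigma_z+g\sigma_x)/2$, with $\Delta=\nu_m^\pm-\omega$ and $g=\lambda a$. Put $E=\sqrt{\Delta^2+g^2}$ and $\cos\vartheta=\Delta/E$. A rotation by $\vartheta$ about $y$ gives $(E\sigma_z-\dot\vartheta\sigma_y)/2$, where $|\dot\vartheta|=g\beta/E^2$. A second rotation about $x$, by $\alpha=\arctan(g\beta/E^3)$, leaves an off-diagonal element of modulus $|\dot\alpha|/2$. Since $\alpha$ has a single maximum, this integrates to at most $\beta/g^2$.

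For $\beta\le g^2$ the rotated basis lies within $O(g/E)$ of the bare basis, and its two vectors are interchanged as $\Delta$ changes sign. If $|\Delta|\ge\Delta_0$ at both ends of the sweep, the levels are thus exchanged with error
\begin{equation}
O(\beta/g^2+g/\Delta_0).
\label{arp}
\end{equation}
Here $\Delta_0=\min(\gamma,2r)$. In the rotated basis $D$ adds an off-diagonal element $O(a^2g/E)$, whose integral is $O(Aa\ln(1/a))$. The total error is $O(1/A+A\sqrt a)$, with constants polynomial in $1/r$. Choosing first $A$ and then $a$ proves (a) and (b).

For $R_m$ we use a narrow sweep over $2m+1\pm a/\eta$, with $\beta=\eta a^2$ and $a=\eta^3$. Now $a^2T=2\eta$, so $H_2$ can be dropped from Eq.~(\ref{first}) with error $O(\eta)$ for every $\theta$. At $q=0$, $H_{\rm res}$ consists of two identical traceless blocks if $m\ge1$. If $m=0$, it is a single traceless block with $g=\sqrt2\lambda a$. The block propagators lie in $SU(2)$, and Eq.~(\ref{arp}) bounds their diagonal elements by $O(\eta)$. We append a dark time that makes the duration a multiple of $2\pi$. Free evolution at $q=0$ is then the identity, which proves (c). $\square$

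The phases left by these pulses depend strongly on $\theta$. They can be removed by letting every atom visit every level in turn.

\textbf{Lemma 2.} \emph{Let $\Lambda$ be $\{2,\dots,d\}$ or $\{\pm2,\dots,\pm d\}$, $d\ge3$. Suppose that a cyclic permutation of all levels of $\Lambda$ is available up to level phases. Let $G(\theta)$ be a traceless Hermitian Lipschitz family on the levels $2,\dots,d$. Then $G(\theta)\oplus PG(\bar\theta)P$, restricted to $\Lambda$, is an available generator.}

Let $\Gamma$ be the permutation including its phases, and let $F=e^{-iH_0t}$. Under $(\Gamma F)^{|\Lambda|}$ each level returns to itself and collects the same product of phases. Hence
\begin{equation}
(\Gamma F)^{|\Lambda|-1}\Gamma=e^{i\chi(\theta)}e^{+iH_0t}\quad\text{on }\Lambda,
\label{echo}
\end{equation}
and free evolution is available in both directions of time. For $2\le m<d$ define
\begin{equation}
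X_m(f)=f(\theta)\ket{m+1}\bra m+f(\bar\theta)\ket{-m-1}\bra{-m}+\mathrm{h.c.}
\end{equation}
Given a constant $z$ with $|z|=1$, choose a real Schwartz function $v$ whose transform $\int v(t)e^{i\nu t}dt$ equals $z$ on the interval (\ref{bands}) of link $m$ and vanishes on those of all other links. Choose also $w>0$ with $|v|\le w\le C/(1+t^2)$ and with transform supported in $(-\gamma,\gamma)$. A large multiple of $1/(1+t^2)$, convolved with a nonnegative band-limited Schwartz function, has these properties.

On $|t|\le1/a$ we apply either $\Omega=aw$ with $\cos\phi=v/w$, or $\Omega=a(w+v)$ with $\cos\phi=0$. These choices give $u=a\lambda(v+\epsilon w)$ and $u=a\lambda\epsilon(v+w)$. By the Dyson series, the interaction-picture propagators are
\begin{equation}
1-ia\lambda X_m(z)+O(a^2),\qquad 1-ia\lambda\epsilon X_m(z)+O(a^2).
\end{equation}
We remove the free evolution on both sides by Eq.~(\ref{echo}), realized with error $a^2$. Repeating the result $s/a$ times leaves an error $O(sa)$. Thus $\lambda X_m(z)$ and $\lambda\epsilon X_m(z)$ are available generators.

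Their commutators for $z=1$ and $z=i$ give $\lambda^2Z$ and $\lambda^2\epsilon Z$, where $Z$ is $+1$ on doublet $m$, $-1$ on doublet $m+1$, and zero elsewhere. Conjugating $\lambda X_m(z)$ with the exponentials of these two generators and of $H_0$ yields
\begin{equation}
X_m\big(\lambda z\,e^{i\mathbf s\cdot\mathbf y}\big),\qquad\mathbf y=(q,\lambda^2,\lambda^2\epsilon),
\end{equation}
for every $\mathbf s\in\mathbb R^3$, at a cost polynomial in $|\mathbf s|$. The map $\theta\mapsto\mathbf y$ has a Lipschitz inverse. If $f$ has size $L$, then $f/\lambda$ therefore extends to a periodic function of $\mathbf y$ of size $O(L)$. Its Fej\'er sum of degree $l$ has coefficients $O(L)$ and uniform error $O(L\ln l/l)$. Hence every $X_m(f)$ is available.

The exponentials of the constant $X_m(z)$ generate $SU(d-1)$, acting equally on both wings. The conjugates of $X_2(1)$ under this group span the traceless Hermitian matrices. So the required generator is a finite sum of conjugates of operators $X_2(f)$ with real $f$. $\square$

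A product of the pulses $S_m$ permutes $\{2,\dots,d\}$ cyclically, so Lemma 2 applies to the right wing. The left wing follows by Eq.~(\ref{sym}), but it acquires the phase $\chi(\bar\theta)$ instead of $\chi(\theta)$. Eliminating this difference requires a mirror that works on all of $K$.

\textbf{Lemma 3.} \emph{The exchange $2\leftrightarrow-2$, with the levels $4\le|j|\le d$ left in place, is available up to level phases.}

An $SU(2)$ matrix with zero diagonal squares to $-1$. At $q=0$ the sequence
\begin{equation}
M_{\rm in}=R_1R_0R_0R_1
\end{equation}
therefore maps $\ket{2_+}$ to $\ket{2_+}$ and $\ket{2_-}$ to $-\ket{2_-}$. It thus exchanges $\ket2$ and $\ket{-2}$. If its duration is $T$, Eq.~(\ref{lip}) keeps its error at $O(\eta)$ for $|q|\le r=q_0\eta/(1+T)^2$. Having fixed $r$, we apply Lemma 1 with threshold $r/2$. The sequence
\begin{equation}
M_{\rm out}=S_1S_+S_-S_+S_1
\end{equation}
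then exchanges $\ket2$ and $\ket{-2}$ up to phases for $|q|\ge r/2$. For every $\theta$, both sequences leave the levels $|j|\ge3$ in place.

Let $\xi(q)$ equal $0$ for $|q|\le r/2$ and $\pi/2$ for $|q|\ge r$, and be linear in $|q|$ in between. We start with a rotation by $\xi$, supplied by Lemma 2. Omitting phases and errors $O(\eta)$, we obtain
\begin{equation}
\begin{aligned}
\ket2&\longrightarrow\cos\xi\ket2+\sin\xi\ket3\\
&\xrightarrow{M_{\rm in}}\cos\xi\ket{-2}+\sin\xi\ket3\\
&\xrightarrow{S_2}\cos\xi\ket{-3}+\sin\xi\ket2\\
&\xrightarrow{M_{\rm out}}\cos\xi\ket{-3}+\sin\xi\ket{-2}.
\end{aligned}
\end{equation}
This holds on all of $K$, because each mirror finds amplitude in doublet $2$ only at those $q$ for which it works.

Let $c_2\ket{-2}+c_3\ket{-3}$ be the normalized projection of the actual final state onto these two levels. By Eq.~(\ref{lip}), the functions $c_2(\theta)$ and $c_3(\theta)$ have size polynomial in $1/\eta$. Lemma 2 and Eqs.~(\ref{sym}) and (\ref{fact}) allow us to apply the $SU(2)$ matrix
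\begin{equation}
\begin{pmatrix}c_2^*&c_3^*\\-c_3&c_2\end{pmatrix}
\end{equation}
in the left wing, which collects the amplitude in $\ket{-2}$. By Eq.~(\ref{sym}) the complete pulse also takes $\ket{-2}$ to $\ket2$. Every step leaves the levels $4\le|j|\le d$ in place. $\square$

We can now realize every symmetric Lipschitz family of unitaries on the space $\mathcal S_d$ spanned by $\ket{\pm2},\dots,\ket{\pm d}$. The pulses $S_m$ vacate doublet $3$ by shifting the doublets $3,\dots,d$ up by one. Applying Lemma 3 and shifting back exchanges $2\leftrightarrow-2$ and fixes all other levels of $\mathcal S_d$. Combined with a cyclic shift of each wing, this gives a single cycle through all $2(d-1)$ levels. Lemma 2 therefore holds for both wings together, with one common phase and for every $d$. Its trace condition can be dropped by giving a spare doublet the diagonal entry $-\mathrm{tr}\,G$.

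The level phases of the exchange $2\leftrightarrow-2$ are symmetric. By Eq.~(\ref{lip}) and the convexity of $K$, they are given by real functions of polynomial size. A diagonal generator cancels them, so the exchange is available without level phases.

Write $\mathcal S_d=\mathbb C^{d-1}\otimes\mathbb C^2$, where the second factor labels the wing and $P=1\otimes\sigma_x$. A symmetric generator has the form
\begin{equation}
G_0\otimes1+G_x\otimes\sigma_x+G_y\otimes\sigma_y+G_z\otimes\sigma_z,
\end{equation}
with $G_0,G_x$ even and $G_y,G_z$ odd in $q$. Lemma 2 supplies the first and last terms. For real even $f$, conjugation by the exchange turns $f(\ket2\bra3+\mathrm{h.c.})\otimes1$ into $f(\ket2\bra3+\mathrm{h.c.})\otimes\sigma_x$. Constant conjugations, sums, and a spare doublet then give every $G_x\otimes\sigma_x$. In particular $\exp(\pm i\pi\,1\otimes\sigma_x/4)$ is available, and it converts $G_y\otimes\sigma_z$ into $G_y\otimes\sigma_y$. Equation (\ref{fact}) now yields every symmetric Lipschitz family of unitaries on $\mathcal S_d$.

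It remains to move the atoms from $\mathcal H_N$ into the wings and back. We use the following loading pulse, listed in order of application:
\begin{enumerate}
\item Shift the doublets $2,\dots,N$ up by two.
\item Apply $R_1,R_2,R_0,R_1$.
\item Shift the doublets $2,\dots,N+2$ up by two.
\item Apply $S_1,S_2,S_+,S_1$ with threshold $r$.
\end{enumerate}
At $q=0$, step 2 carries the core into doublets $2$ and $3$. By Eq.~(\ref{lip}) it does so with error $O(\eta)$ for $|q|\le r$, where $1/r$ is polynomial in $1/\eta$. This fixes $r$. For these $q$, step 3 puts all amplitude into levels $|j|\ge4$, which step 4 leaves in place. For $|q|\ge r$, step 2 mixes only the levels $|j|\le3$, and step 4 carries whatever remains in the core into doublets $2$ and $3$. The loading propagator $U_L$ thus maps $\mathcal H_N$ into $\mathcal S_d$, $d=N+4$, with error $O(\eta)$ on all of $K$.

Project $U_L|_{\mathcal H_N}$ onto $\mathcal S_d$, and let $J$ be the isometric factor of its polar decomposition. Then $J$ is symmetric, has polynomial size, and equals $U_L|_{\mathcal H_N}$ up to $O(\eta)$. Since $H(t)$ is a real matrix, the loading pulse played backwards has the propagator $U_L^T$. With a star denoting complex conjugation, $U_L^TJ^*=1+O(\eta)$ on $\mathcal H_N$.

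Let $J'$ be $J$ followed by an outward shift of all doublets by $d$. For isometries $J_1,J_2$ with orthogonal ranges, $I(J_1,J_2)=1-(J_1-J_2)(J_1-J_2)^\dagger$ is unitary and maps $J_1$ to $J_2$. The family $Y=I(J',J^*V)\,I(J,J')$ on $\mathcal S_{2d}$ is symmetric and of polynomial size, so it is available. It satisfies $YJ=J^*V$, and therefore
\begin{equation}
U_L^T\,Y\,U_L=V+O(\eta)\quad\text{on }\mathcal H_N.
\end{equation}
The number of levels and the number of nested constructions do not depend on $\eta$, and each construction has polynomial cost. Rescaling $\eta$ completes the proof of Theorem 1. $\square$

We apply this result to double Bragg diffraction of order $n$. Labeling states by their momentum, the ideal beamsplitter and mirror are
\begin{equation}
\ket p\mapsto\frac{\ket{p+n}+\ket{p-n}}{\sqrt2},\qquad\ket{p\pm n}\mapsto\ket{p\mp n}.
\label{optics}
\end{equation}
For $|p|\le q_0$, both extend to constant unitaries that commute with $P$. Theorem 1 realizes them with an efficiency of at least $1-\eta^2$ and a relative phase error $O(\eta)$, for every atom in $K$. For example, $\eta=10^{-3}$ gives $99.9999\,\%$ at any chosen order, simultaneously for all $|p|\le0.99\,\hbar k$, intensity errors of $\pm50\,\%$, and polarization errors up to $50\,\%$.

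The acceptance is not confined to the first Brillouin zone. \emph{For every $p_0<n$, the operations (\ref{optics}) can be realized with arbitrarily small error for all $p=q+j$ with $|p|\le p_0$ and $|q|\le q_0$. This is impossible for $p_0=n$.}

To see this, put $\delta=\min(n-p_0,q_0)$. The required values of $j$ are $|j|\le n-1$, together with $j=-n$ for $q\ge\delta$ and $j=n$ for $q\le-\delta$. The pairs $\{j-n,j+n\}$ with $-n\le j\le n-1$ are disjoint. Each operation (\ref{optics}) for these $j$ therefore extends to a unitary $V_+$ on $\mathcal H_{2n}$. Its restriction to $|j|\le n-1$ preserves parity, so it also extends to a unitary $V_0$ commuting with $P$. Write $V_0^\dagger V_+=e^{iG}$, with $G=0$ on the inputs on which $V_0$ and $V_+$ agree. Theorem 1 applies to $V=V_0\exp[iG\min(q/\delta,1)]$ for $q\ge0$, continued to $q<0$ by symmetry.

Conversely, the orthogonal beamsplitter inputs $p=\pm n$ have targets with overlap $1/2$, which forces $\eta\ge1/4$. The mirror would have to send $\ket0$ to both $\ket{2n}$ and $\ket{-2n}$. In physical units the limit is $|p|<2n\hbar k$. The omitted slices around odd multiples of $\hbar k$ become arbitrarily thin as $q_0\to1/2$.

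The other two beam configurations studied in \cite{kueber} have the same limits. Three-frequency Bragg diffraction produces the potential $\cos(2kx-\phi)+\cos(2kx+\phi)$, which is Eq.~(\ref{H}) with $\epsilon=0$. A plain standing wave, as in the `Pendell\"osung' configuration or in \cite{wu,baker}, permits only $u\ge0$. Theorem 1 with $\epsilon_-=\epsilon_+=1$ provides such pulses, so intensity modulation alone suffices. Within this model, the differences in efficiency between the three configurations come from the choice of pulse.

Finally, we determine the best Mach-Zehnder interferometer for a cloud of arbitrary width. Consider a mixture of momentum states with an even probability density $\rho(p)$, and three pulses $U_1,U_2,U_3$ separated by equal dark times. Let $\Pi$ project onto the detected momenta, and define
\begin{equation}
b_\pm=\bra{p\pm n}U_1\ket p,\qquad m_\pm=\bra{p\mp n}U_2\ket{p\pm n},\qquad Q=U_3^\dagger\Pi U_3.
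\end{equation}
The mirror efficiency is $\int\rho\,e\,dp$, where $e(p)=(|m_+|^2+|m_-|^2)/2$. The kinetic phases of the two arms cancel. If the signal to be measured gives them a relative phase $\Phi$, their interference produces a fringe in the detected fraction of atoms. Its peak-to-peak amplitude is the contrast,
\begin{equation}
\mathcal C=4\left|\int\rho\;b_+m_+\,b_-^*m_-^*\bra{p+n}Q\ket{p-n}dp\right|.
\label{contrast}
\end{equation}
It is normalized to all atoms, without velocity selection. Call a measurable set $W$ of momenta \emph{admissible} if it is disjoint from $W+2n$.

\textbf{Theorem 2.} \emph{The supremum of the mirror efficiency and the supremum of the contrast both equal}
\begin{equation}
\mathcal C_n=\sup_{W\ \mathrm{admissible}}\int_W\rho(p)\,dp.
\end{equation}
\emph{This value cannot be exceeded even if $\lambda$ and $\epsilon$ are known, and it can be approached uniformly over their prescribed ranges.}

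For the upper bound, note that $|b_+b_-|\le1/2$ and $|m_+m_-|\le e$. The off-diagonal elements of $Q$ have modulus at most $1/2$, because $\|Q-1/2\|\le1/2$. Hence $\mathcal C\le\int\rho\,e\,dp$. Normalization of the column and of the row $p+n$ of $U_2$ gives
\begin{equation}
|m_+(p)|^2+|m_-(p+2n)|^2\le1,\qquad|m_-(p)|^2+|m_+(p+2n)|^2\le1,
\end{equation}
so $e(p)+e(p+2n)\le1$. Let $W_0=[-n,n)+4n\mathbb Z$, which contains exactly one of $p$ and $p+2n$. For $0<s<1$ the set
\begin{equation}
W_s=\{p\in W_0:e(p)>s\}\cup\{p\notin W_0:e(p)>1-s\}
\end{equation}
is then admissible. Each $p$ belongs to $W_s$ for a fraction $e(p)$ of the values of $s$. Averaging over $s$ gives $\int\rho\,e\,dp\le\mathcal C_n$.

For attainability, take a nearly optimal $W$. Admissibility constrains each chain $p+2n\mathbb Z$ separately, and the chains with $0<p<n$ are the reflections of those with $-n<p<0$. Keeping the heavier half of $W$ and reflecting it, we may assume $W=-W$. We discard the levels $|j|>N$ for a large $N$. The set $\{j:q+j\in W\}$ then takes finitely many values. With an arbitrarily small further loss of weight, we make it constant on each of finitely many disjoint closed intervals in $0<q<1/2$, and empty between them.

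On each interval the pairs $\{p-n,p+n\}$ with $p\in W$ are disjoint, so constant unitaries perform the operations (\ref{optics}). A third unitary maps $(\ket{p+n}+\ket{p-n})/\sqrt2$ to $\ket p$ and the antisymmetric combinations to levels $|j|>N$. We let $\Pi$ project onto $|j|\le N$. Since the unitary group is connected, each of the three operations can be interpolated between the intervals, and to the identity at $q=0$. We continue them to $q<0$ by symmetry and apply Theorem 1.

Every atom in $W$ now has $e\ge1-\eta^2$ and is detected with probability
\begin{equation}
\tfrac12(1+\cos\Phi)+O(\eta).
\label{fringe}
\end{equation}
The phases $\chi$ drop out because they are common to both arms. The remaining atoms contribute at most $\int_{\mathbb R\setminus W}\rho\,e\,dp$ to Eq.~(\ref{contrast}). By the upper bound this is at most $\mathcal C_n-(1-\eta^2)\int_W\rho\,dp$, which is arbitrarily small. $\square$

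Every cloud within $|p|<2n\hbar k$ thus allows a contrast arbitrarily close to one. Equation (\ref{fringe}) shows that the diffraction phase can be made arbitrarily small at the same time. Both statements remain true if $\lambda$ and $\epsilon$ change between the three pulses.

For a thermal cloud $\rho$ is Gaussian, and we can evaluate $\mathcal C_n$. Fix $|p|\le n$. The weights $\rho(p+2nl)$ decrease on both sides of $l=0$, and an admissible set contains no two neighboring values of $l$. If it contains $l=0$, its $i$th further element on either side has $|l|\ge2i$. Otherwise its $i$th element on either side has $|l|\ge2i-1$. The optimum therefore consists of all even $l$ or all odd $l$. By Poisson summation their weights differ by
\begin{equation}
\sum_{l\in\mathbb Z}(-1)^l\rho(p+2nl)=\frac1n\sum_{l\ge0}\zeta^{(2l+1)^2}\cos\frac{(2l+1)\pi p}{2n}=\frac1{2n}\,\vartheta_2\!\left(\frac{\pi p}{2n},\zeta^4\right),
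\label{theta}
\end{equation}
where $\zeta=\exp[-\pi^2\sigma_p^2/(32n^2\hbar^2k^2)]$ with $\sigma_p$ in physical units. Jacobi's product formula
\begin{equation}
\vartheta_2(x,\zeta^4)=2\zeta\cos x\prod_{l\ge1}(1-\zeta^{8l})(1+2\zeta^{8l}\cos2x+\zeta^{16l})
\end{equation}
shows that this difference is nonnegative for $|p|\le n$. Hence $W_0$ is optimal, and integrating Eq.~(\ref{theta}) over $|p|\le n$ gives
\begin{equation}
\mathcal C_n=\frac12+\frac2\pi\sum_{l\ge0}\frac{(-1)^l}{2l+1}\exp\left[-\frac{(2l+1)^2\pi^2\sigma_p^2}{32\,n^2\hbar^2k^2}\right].
\label{thermal}
\end{equation}
For $\sigma_p=\hbar k$, corresponding to about $360\,$nK for $^{87}$Rb at $780\,$nm, this is $95.45\,\%$ at first order and $99.99\,\%$ at second order. A first-order contrast of $95\,\%$ is therefore attainable at more than seven times the momentum width reached by the much shorter pulses of \cite{li25}. At any temperature $\mathcal C_n$ exceeds $1/2$.

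These results concern the single-particle model (\ref{H}), with $\lambda$ and $\epsilon$ constant during each pulse. Interactions, forces acting during the pulses, and spontaneous scattering are not included. For a given $\Omega(t)$, scattering can be reduced by increasing the optical detuning and the power. Our estimates for the duration are far from practical, since the bound for a single pulse $S_m$ already scales as $\eta^{-9}$. We therefore claim no advantage over numerically optimized pulses at equal duration. The shortest duration for a given error remains open, as does a uniform statement that includes the zone edges.

In summary, we have shown that a single retro-reflected beam can perform any operation on finitely many diffraction orders that parity allows, up to a common phase and uniformly in momentum, intensity, and polarization error. Beamsplitters and mirrors of every order approach unit efficiency, and their acceptance can be extended up to the sharp limit $|p|<2n\hbar k$. For wider clouds the best contrast is fixed by unitarity alone, and Eq.~(\ref{thermal}) gives it at any temperature. This provides an exact benchmark for the design of double Bragg interferometers.

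\end{document}
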